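\documentclass{amsart}
\usepackage{amsmath,amssymb,algorithm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[On the ramification index of the central path]{On the ramification index of the central path: short proofs and a sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Without strict complementarity, the central path of a semi-definite optimization problem becomes analytic at $\mu=0$ only after a substitution $\mu\mapsto\mu^{\rho}$. Using effective quantifier elimination, Basu and Mohammad-Nezhad bounded the least such $\rho$ by $2^{O(m^2+n^2m+n^4)}$ for $n\times n$ matrices and $m$ constraints. We give two short proofs of stronger bounds, both starting from the Puiseux expansion of the path. The first counts its conjugates and gives $2^{n^2}$. The second needs only linear algebra and gives $2^{n-2}$, which is attained. It also yields an algorithm that finds the least $\rho$ with $2^{O(m+n^2)}$ arithmetic operations.
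\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Semi-definite optimization}
Let $\mathbb{S}^n$ be the space of real symmetric $n\times n$ matrices, with $\langle X,S\rangle=\Tr(XS)$. Data $A^1,\ldots,A^m,C\in\mathbb{S}^n$ and $b\in\R^m$ determine the \emph{semi-definite optimization} (SDO) problems
\begin{align*}
(\mathrm P)\qquad&\inf\big\{\langle C,X\rangle \mid \langle A^i,X\rangle=b_i \ (1\le i\le m),\ X\succeq0\big\},\\
(\mathrm D)\qquad&\sup\big\{b^Ty \mid \textstyle\sum_i y_iA^i+S=C,\ S\succeq0\big\}.
\end{align*}
We work under the same hypothesis as~\cite{BM23}.

\begin{assumption}\label{ass}
The $A^i$ are linearly independent, $(\mathrm P)$ has a feasible point with $X\succ0$, and $(\mathrm D)$ has one with $S\succ0$.
\end{assumption}

\subsection{Central path}
For each $\mu>0$ the system
\begin{equation}\label{eq:cp}
\Tr(A^iX)=b_i\quad(1\le i\le m),\qquad \sum_{i=1}^m y_iA^i+S=C,\qquad XS=\mu I
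\end{equation}
has exactly one solution $\xi(\mu)=(X(\mu),y(\mu),S(\mu))$ with $X,S\succ0$, and this solution is analytic in $\mu>0$~\cite[Theorems 3.1 and 3.3]{Kl02}. The map $\xi$ is the \emph{central path}. Interior point methods follow it towards $\mu=0$, where fractional powers of $\mu$ may appear.

\begin{notation}
We write $\|\cdot\|$ for the Frobenius norm, $W^*$ for the conjugate transpose of $W$, and $\lambda_1(\mu)\ge\cdots\ge\lambda_n(\mu)$ for the eigenvalues of $X(\mu)$. All limits and asymptotic estimates in $\mu$ refer to $\mu\downarrow0$.
\end{notation}

\section{Main results}
Call a positive integer $\rho$ \emph{feasible} if $\xi(\mu^\rho)$ extends analytically to $\mu=0$. The least feasible $\rho$ is called \emph{optimal}, or the \emph{ramification index} of the path, and is denoted by $q$.

\begin{problem}
Show that $q$ exists, bound it, and compute it.
\end{problem}

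The existence question goes back to Prei\ss{} and Stoer~\cite{PS04}. Basu and Mohammad-Nezhad proved that $q$ exists and that $q\le2^{O(m^2+n^2m+n^4)}$ for integer data~\cite[Theorem 1]{BM23}.

\subsection{Upper bounds on the ramification index}
Each of the next two theorems implies that result, and both hold for arbitrary real data. The first has the shorter proof.

\begin{theorem}\label{thm:short}
The optimal exponent $q$ exists, the feasible exponents are its positive multiples, and $q\le2^{n^2}$.
\end{theorem}

The second identifies $q$ and its exact worst case. Its proof uses no degree bound of any kind.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$. There are rational numbers $0\le a_1\le\cdots\le a_n\le1$ with $\lambda_i(\mu)=\Theta(\mu^{a_i})$, and $q$ is their least common denominator. Moreover,
\[
q\le2^{n-2},
\]
and for every $n\ge 2$ equality holds for some problem with integer data.
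\end{theorem}

For $n=1$ the same proof gives $q=1$.

\subsection{A symbolic procedure for the optimal $\rho$}
The algorithm of~\cite[Theorem 2]{BM23} takes $2^{O(m+n^2)}$ arithmetic operations and returns a feasible $\rho\le2^{2^{O(m+n^2)}}$, which is not guaranteed to be optimal. We replace it by a three-step procedure with the same complexity bound.

\begin{theorem}\label{thm:alg}
For integer data and $n\ge2$, Algorithm~\ref{alg} computes $q$ with $2^{O(m+n^2)}$ arithmetic operations and comparisons in $\Z$.
\end{theorem}

\subsection{Outline of the proofs}
The proof in~\cite{BM23} builds a univariate representation of the path by parametrized algebraic sampling and selects a root by its Thom encoding. It then applies effective quantifier elimination and Weierstrass preparation to each coordinate, and multiplies the $m+2n^2$ resulting bounds. Theorems~\ref{thm:short} and~\ref{thm:sharp} need none of these steps.

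We treat the vector $\xi$ as a whole. When $\mu$ winds around $0$, the path first returns to itself after $q$ turns. So \eqref{eq:cp} has $q$ distinct nonsingular complex solutions for small $\mu$, and B\'ezout's inequality gives Theorem~\ref{thm:short}.

For Theorem~\ref{thm:sharp} we use the orthogonality of primal and dual directions instead. It shows that the exponents $a_i$ determine $q$, and that every $a_i$ other than $0$ and $1$ is the midpoint of two unequal ones. Cramer's rule then bounds their common denominator.

Section~\ref{sec:prior} discusses earlier work, and Section~\ref{sec:back} states the classical results that we use. The two bounds are proved in Section~\ref{sec:main} and the algorithm is given in Section~\ref{sec:alg}. The proof of the bound of~\cite{BM23} is complete at the end of Section~\ref{sec:count}.

\section{Prior and related work}\label{sec:prior}

\subsection{Complexity}
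The degree of the Zariski closure of the central path is bounded by $2^{O(m+n^2)}$ in~\cite{BM22}, and is identified for generic data in~\cite{HST}. The closest work to ours is~\cite{BM23}, which also records the lower bound $2^{n-2}$ for an example from~\cite{Kl02}. Analytic reparametrization has since been extended to polynomial optimization~\cite{BM25} and to weighted central paths~\cite{MST26}. The latter paper again uses parametrized sampling, together with cylindrical decomposition.

The principle behind Theorem~\ref{thm:short} is standard in homotopy continuation: a path with cycle number $q$ belongs to a cycle of $q$ solution paths~\cite{MSW92}. Cycle numbers were applied to the central path in~\cite{HLMZ21}. Our contribution in Theorem~\ref{thm:short} is the observation that this principle makes the elimination steps of~\cite{BM23} unnecessary.

\subsection{Convergence}
The path approaches its limit at the rate $O(\mu^{1/\gamma})$ with $\gamma=2^{O(m+n^2)}$~\cite{BM22}. Exponents produced by repeated halving appear in Sturm's error bound~\cite{St00}, and in the estimates for the vanishing eigenvalues derived from it in~\cite{MT20}. Midpoint inequalities between orders of matrix entries also underlie tropical spectrahedra~\cite{AGS20}.

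Sets with the midpoint property above are a rational version of Reznick's \emph{mediated sets}~\cite{R89}. The determinant bound for their denominators is due to Wang~\cite[Section 3]{W22}, who builds on~\cite{R89}. We reprove it in Lemma~\ref{lem:det}.

\subsection{Analyticity}
Halick\'a~\cite{H02} proved that $q=1$ under strict complementarity. Rescaling a path by powers of $\mu$ is a familiar device in this subject. It is used for linear complementarity problems in~\cite{SW99}, under strict complementarity in~\cite{H02,PS04}, and for a special class of degenerate SDO problems in~\cite{NFM05}. In those settings the powers are known beforehand. Lemma~\ref{lem:scale} provides a scaling for every SDO problem satisfying Assumption~\ref{ass}. To our knowledge, the formula for $q$, the upper bound $2^{n-2}$ and Theorem~\ref{thm:alg} are new.

\section{Background}\label{sec:back}

\subsection{Puiseux series}
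In this paper a \emph{Puiseux series} is a sum $f=\sum_\alpha c_\alpha\mu^\alpha$ that converges for small $\mu>0$, where $c_\alpha\in\C$ and $\alpha$ ranges over $\frac1N\Z_{\ge0}$ for some integer $N\ge1$. If $f\neq0$, its order $\ord f$ is the least $\alpha$ with $c_\alpha\ne0$. A nonzero series is asymptotic to its first term, so it has no zeros for small $\mu>0$. In particular, a function has at most one such expansion.

\begin{proposition}[Newton--Puiseux; see {\cite[Theorem 3.14]{BPR06}} and {\cite[Chapter 7]{F01}}]\label{prop:puiseux}
A bounded continuous semi-algebraic function $(0,1]\to\R$ agrees, for small $\mu>0$, with a Puiseux series with real coefficients.
\end{proposition}

We use no information about the size of $N$. One turn of $\mu$ around $0$ acts on Puiseux series by
\[
\sigma\Big(\sum_\alpha c_\alpha\mu^\alpha\Big):=\sum_\alpha e^{2\pi\sqrt{-1}\,\alpha}c_\alpha\mu^\alpha .
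\]
This is a $\C$-algebra automorphism that fixes $\mu$. We apply it to vectors and matrices entry by entry.

\subsection{Polynomial systems}
A zero of a square polynomial system is \emph{nonsingular} if the Jacobian matrix is invertible there. The next result is used only for the bound in Theorem~\ref{thm:short}.

\begin{proposition}[B\'ezout; see {\cite[Section 4.7]{BPR06}}]\label{prop:bezout}
A system of $k$ polynomials in $k$ variables, of degrees $d_1,\ldots,d_k$, has at most $d_1\cdots d_k$ nonsingular zeros in $\C^k$.
\end{proposition}

The following special cases of effective quantifier elimination are used only for Theorem~\ref{thm:alg}.

\begin{proposition}[{\cite[Theorems 14.16 and 14.14]{BPR06}}]\label{prop:qe}
Let $d\ge2$.
\begin{enumerate}
\item Given $F\in\Z[Z_1,\ldots,Z_k,Y_1,Y_2]$ of degree at most $d$, a quantifier-free formula equivalent over $\R$ to $(\exists Z)\,F=0$ can be computed with $d^{O(k)}$ operations. The number and the degrees of its atoms are at most $d^{O(k)}$.
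\item A prenex sentence over $\R$ in three variables, with $s$ atoms given by integer polynomials of degree at most $d$, can be decided with $(sd)^{O(1)}$ operations.
\end{enumerate}
\end{proposition}

\section{Reparametrization of the central path}\label{sec:main}

\subsection{The Puiseux expansion and its conjugates}\label{sec:count}
For $\mu,\nu>0$, the matrix $X(\mu)-X(\nu)$ is orthogonal to every $A^i$, while $S(\mu)-S(\nu)$ lies in their span. Expanding the inner product of the two differences gives the standard identity
\begin{equation}\label{eq:gap}
\langle X(\mu),S(\nu)\rangle+\langle X(\nu),S(\mu)\rangle=n(\mu+\nu).
\end{equation}
All four matrices are positive definite. Taking $\nu=1$ therefore shows that $X$ and $S$ are bounded on $(0,1]$. So is $y$, which is an affine function of $S$.

The coordinates of $\xi$ are semi-algebraic by the Tarski--Seidenberg theorem. Hence Proposition~\ref{prop:puiseux} gives an expansion with real coefficients,
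\[
\xi(\mu)=\sum_{\alpha\ge0}\big(X^{[\alpha]},y^{[\alpha]},S^{[\alpha]}\big)\mu^\alpha .
\]
By uniqueness of expansions, $k$ is feasible if and only if $k\alpha\in\Z$ for every exponent $\alpha$ with a nonzero coefficient. Thus $q$ exists and is the least common denominator of these exponents, and for $k\ge1$,
\begin{equation}\label{eq:feas}
k\text{ is feasible}\iff q\mid k\iff\sigma^k\xi=\xi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Only the bound remains. Let $X$ and $S$ in \eqref{eq:cp} range over all $n\times n$ matrices. The system is then square, with $m+n^2$ linear and $n^2$ quadratic equations. Let $J$ be its Jacobian determinant in $(X,y,S)$.

We first check that $J(\xi(\mu))\ne0$. A real vector $(U,z,V)$ in the kernel of the Jacobian matrix at $\xi(\mu)$ satisfies
\[
\Tr(A^iU)=0,\qquad V=-\textstyle\sum_iz_iA^i,\qquad U=-XVS^{-1}.
\]
So $V$ is symmetric and $0=\Tr(UV)=-\|X^{1/2}VS^{-1/2}\|^2$. This gives $V=0$, and then $U=0$ and $z=0$.

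By \eqref{eq:feas}, the series $\xi,\sigma\xi,\ldots,\sigma^{q-1}\xi$ are distinct. Since $\sigma$ is an automorphism fixing $\C[\mu]$, each of them solves \eqref{eq:cp}, and $J(\sigma^k\xi)=\sigma^k(J(\xi))$ is a nonzero series. Their values at a small $\mu>0$ are therefore $q$ distinct nonsingular solutions of \eqref{eq:cp}. Proposition~\ref{prop:bezout} gives $q\le2^{n^2}$.
\end{proof}

\subsection{The sharp bound}
We start again from \eqref{eq:gap} and \eqref{eq:feas}. Comparing coefficients in the linear equations of \eqref{eq:cp} shows that, for $\alpha,\beta>0$, the matrix $X^{[\alpha]}$ is orthogonal to every $A^i$ and $S^{[\beta]}$ lies in their span. Hence
\begin{equation}\label{eq:orth}
\langle X^{[\alpha]},S^{[\beta]}\rangle=0\qquad\text{for all }\alpha,\beta>0 .
\end{equation}

A \emph{change of basis} by a constant matrix $G\in\mathrm{GL}_n(\R)$ replaces $X$ by $G^TXG$, and each $M\in\{S,C,A^1,\ldots,A^m\}$ by $G^{-1}MG^{-T}$. It preserves Assumption~\ref{ass}, the equations \eqref{eq:cp} and the value of $q$.

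\begin{lemma}\label{lem:scale}
After a change of basis, there are $a_1\le\cdots\le a_n$ in $[0,1]\cap\frac1q\Z$ such that, with $D(\mu):=\diag(\mu^{a_1/2},\ldots,\mu^{a_n/2})$, the matrix $\widetilde X:=D^{-1}XD^{-1}$ converges to a positive definite matrix $P$.
\end{lemma}

\begin{proof}
Both $X$ and $S=\mu X^{-1}$ are bounded. So for every nonzero $u\in\R^n$, the order of $u^TXu$ lies in the finite set $[0,1]\cap\frac1q\Z$. Choose a basis of $\R^n$ that maximizes the sum of these orders, sort it by order, and make it the standard basis. Put $a_i:=\ord X_{ii}$.

The matrix $\widetilde X$ is positive definite with bounded diagonal, so it is bounded. Its entries are therefore Puiseux series, and it has a limit $P\succeq0$.

Taking $\nu=2\mu$ in \eqref{eq:gap} gives $\Tr\big(X(2\mu)X(\mu)^{-1}\big)\le3n$, and hence $X(2\mu)\preceq3nX(\mu)$. Multiply on both sides by $D(\mu)^{-1}$ and pass to the limit. With $E:=D(2)$ we obtain
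\[
EPE\preceq3nP .
\]
Thus $E$ maps $\ker P$ into itself. If $\ker P\ne0$, it contains an eigenvector $u$ of the symmetric matrix $E$. All indices $i$ with $u_i\ne0$ then have the same value $a_i=a$, and
\[
u^TXu=\mu^a\,u^T\widetilde Xu=o(\mu^a).
\]
Exchanging one of the corresponding basis vectors for $u$ increases the sum of the orders, a contradiction.
\end{proof}

Fix this basis, and put $Q:=P^{-1}$ and $w_{ij}:=(a_i+a_j)/2$. Since $S=\mu X^{-1}$, the lemma gives
\begin{equation}\label{eq:lead}
X_{ij}=\big(P_{ij}+o(1)\big)\mu^{w_{ij}},\qquad S_{ij}=\big(Q_{ij}+o(1)\big)\mu^{1-w_{ij}} .
\end{equation}

\begin{lemma}\label{lem:denom}
Every common denominator $k$ of $a_1,\ldots,a_n$ is feasible.
\end{lemma}

\begin{proof}
Let $X':=\sigma^kX$, $S':=\sigma^kS$ and $Z:=S'-S$. From $X'S'=SX=\mu I$ we get $X'ZX=\mu(X-X')$. Each term of $X-X'$ is a scalar multiple of some $X^{[\alpha]}$ with $\alpha>0$, and each term of $Z^*$ is a scalar multiple of some $S^{[\beta]}$ with $\beta>0$. By \eqref{eq:orth},
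\begin{equation}\label{eq:zero}
0=\Tr(Z^*X'ZX)=\Tr(W^*\widetilde X'W\widetilde X),
\end{equation}
where $W:=DZD$ and $\widetilde X':=D^{-1}X'D^{-1}$.

The map $\sigma^k$ multiplies $\mu^{w_{ij}}$ by $(-1)^{ka_i}(-1)^{ka_j}$. So $\widetilde X'\to P':=RPR$ by \eqref{eq:lead}, where $R:=\diag\big((-1)^{ka_i}\big)$. The matrix $P'$ is positive definite, so there is a constant $c>0$ with
\[
\Tr(W^*P'WP)=\|(P')^{1/2}WP^{1/2}\|^2\ge c\|W\|^2 .
\]
The right side of \eqref{eq:zero} differs from this trace by $o(1)\|W\|^2$. Therefore $W=0$ for small $\mu$, that is, $S'=S$. Since $S$ determines $X$ and $y$ in \eqref{eq:cp}, we have $\sigma^k\xi=\xi$, and \eqref{eq:feas} applies.
\end{proof}

\begin{lemma}\label{lem:mid}
If $a\in\{a_1,\ldots,a_n\}$ and $0<a<1$, then $a=(a_i+a_j)/2$ for some $i,j$ with $a_i\ne a_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:lead}, $X^{[a]}_{ij}=0$ if $w_{ij}>a$, and $S^{[1-a]}_{ij}=0$ if $w_{ij}<a$. So \eqref{eq:orth} gives
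\[
0=\langle X^{[a]},S^{[1-a]}\rangle=\sum_{(i,j):\,w_{ij}=a}P_{ij}Q_{ij}.
\]
The pairs with $a_i=a_j=a$ contribute the inner product of a principal submatrix of $P$ with the corresponding one of $Q$. Both are positive definite, so this contribution is positive. The sum must therefore contain another pair.
\end{proof}

\begin{lemma}[cf.\ {\cite[Section 3]{W22}}]\label{lem:det}
If $n\ge2$, then $a_1,\ldots,a_n$ have a common denominator that is at most $2^{n-2}$.
\end{lemma}

\begin{proof}
Let $x=(x_1,\ldots,x_r)^T$ list the distinct values of the $a_i$ in $(0,1)$. We may assume $r\ge1$. The extreme values $a_1$ and $a_n$ are not midpoints of unequal values. So $a_1=0$ and $a_n=1$ by Lemma~\ref{lem:mid}, and $r\le n-2$.

For each $k$, choose two unequal values among the $a_i$ with midpoint $x_k$. Set $B_{kl}:=1/2$ if $x_l$ is one of them, and $B_{kl}:=0$ otherwise. Then $M:=2(I-B)$ is an integer matrix and $Mx\in\Z^r$.

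The function $t(1-t)$ is strictly concave and vanishes at $0$ and $1$. Hence the positive vector $h$ with $h_k=x_k(1-x_k)$ satisfies $Bh<h$ in every coordinate. The nonnegative matrix $B$ thus has spectral radius less than $1$, and
\[
\det M=2^r\exp\Big(-\sum_{j\ge1}\frac{\Tr(B^j)}{j}\Big)\in(0,2^r].
\]
By Cramer's rule, $\det M$ is a common denominator of the $x_k$.
\end{proof}

The next problem shows that this bound is attained.

\begin{example}[{\cite[Example 3.3]{Kl02}}; see also~\cite{BM23}]\label{ex}
For $n\ge2$, maximize $-y_n$ subject to
\[
H(y):=\begin{pmatrix}1&y_1&\cdots&y_{n-1}\\ y_1&y_2&&\\ \vdots&&\ddots&\\ y_{n-1}&&&y_n\end{pmatrix}\succeq0 ,
\]
where blank entries are zero. The coefficient matrices of the $y_i$ are linearly independent, and $y=(0,\frac1n,\ldots,\frac1n)$ is strictly feasible. The primal constraints are $X_{12}=0$, $X_{nn}=1$, and $X_{ii}+2X_{1,i+1}=0$ for $1<i<n$. A positive definite solution has $X_{11}=n$, $X_{ii}=1$ for $i\ge2$, $X_{1j}=X_{j1}=-\frac12$ for $j\ge3$, and zeros elsewhere. So Assumption~\ref{ass} holds.

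The equations \eqref{eq:cp} say that $y(\mu)$ minimizes the strictly convex function $y_n/\mu-\log\det H(y)$ over $H(y)\succ0$. Substitute $y_j=\mu^{\theta_j}z_j$ with $\theta_j:=2^{j-n}$. Then $H(y)=\Delta H(z)\Delta$ for $\Delta:=\diag(1,\mu^{\theta_1},\ldots,\mu^{\theta_{n-1}})$. Up to a term independent of $z$, the function becomes $z_n-\log\det H(z)$, whose minimizer is $y(1)$. Hence $y_2(\mu)=y_2(1)\mu^{1/2^{n-2}}$ with $y_2(1)>0$, and $q\ge2^{n-2}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In the basis of Lemma~\ref{lem:scale} we have $cD^2\preceq X\preceq c^{-1}D^2$ on $(0,1]$ for some $c>0$. By the Courant--Fischer formula, the $i$th largest eigenvalue is $\Theta(\mu^{a_i})$. By the same formula, a constant change of basis alters each eigenvalue by a factor $\Theta(1)$. So $\lambda_i(\mu)=\Theta(\mu^{a_i})$ in the original basis too.

By Lemma~\ref{lem:scale}, $q$ is a common denominator of the $a_i$, and by Lemma~\ref{lem:denom} it is the least one. Lemma~\ref{lem:det} gives $q\le2^{n-2}$, with equality in Example~\ref{ex}.
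\end{proof}

\begin{remark}
The expansion of $\xi$ now gives $\xi(\mu)-\lim\xi=O(\mu^{1/2^{n-2}})$. So one may take $\gamma=2^{n-2}$ in the convergence rate of~\cite{BM22}, and by Example~\ref{ex} no smaller value works for all problems of size $n$.
\end{remark}

\begin{remark}
The rank of $\lim X$ is the number of $a_i$ equal to $0$, and the rank of $\lim S$ is the number equal to $1$. Thus $q=1$ exactly when these ranks add up to $n$, that is, when the limit is strictly complementary. This recovers the theorem of~\cite{H02} together with its converse.
\end{remark}

\section{A symbolic algorithm based on eigenvalue orders}\label{sec:alg}

\subsection{Symbolic computation}
By Theorem~\ref{thm:sharp}, it suffices to find the $n$ exponents $a_i$, and each of them lies in a known finite list. So we need not compute any Puiseux expansion or separate the branches of a curve.

Introduce a matrix $U$ and a vector $z$ of new variables, and write $\ell_j:=z_j^2+\cdots+z_n^2$. Adjoin to \eqref{eq:cp} the equations
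\[
U^TU=I,\qquad X=U\diag(\ell_1,\ldots,\ell_n)U^T,\qquad\Lambda=\ell_i ,
\]
and let $F_i$ be the sum of the squares of the residuals of all the scalar equations. It has degree at most $8$ and $O(m+n^2)$ variables. For $\mu>0$, the conditions $X\succeq0$ and $XS=\mu I$ force $X,S\succ0$. Hence, for $\mu>0$,
\begin{equation}\label{eq:graph}
(\exists X,y,S,U,z)\ F_i=0\quad\iff\quad\Lambda=\lambda_i(\mu).
\end{equation}

\begin{algorithm}[ht]
\caption{The optimal reparametrization}\label{alg}
\noindent\textbf{Input:} integer data $A^1,\ldots,A^m,b,C$ satisfying Assumption~\ref{ass}.

\noindent\textbf{Output:} the optimal exponent $q$.

\noindent\textbf{Procedure:}
\begin{enumerate}
\item For $i=1,\ldots,n$, compute a quantifier-free formula $\Psi_i(\mu,\Lambda)$ equivalent to the left side of \eqref{eq:graph}.
\item For each $i$ and each reduced fraction $p/r\in[0,1]$ with $1\le r\le2^{n-2}$, decide the sentence
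\[
(\exists c>0)(\forall\mu,\Lambda)\ \big[(0<\mu\le1\wedge\Psi_i)\Rightarrow(c\mu^p\le\Lambda^r\wedge c\Lambda^r\le\mu^p)\big].
\]
If it is true, set $r_i:=r$.
\item Return $\operatorname{lcm}(r_1,\ldots,r_n)$.
\end{enumerate}
\end{algorithm}

\subsection{Correctness and complexity}
\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Theorem~\ref{thm:sharp} and continuity, $\lambda_i(\mu)/\mu^{a_i}$ lies between two positive constants on $(0,1]$. So the sentence in Step 2 is true exactly when $p/r=a_i$. By the same theorem, this fraction is among those tested, and Step 3 returns $q$.

By Proposition~\ref{prop:qe}(1), Step 1 takes $2^{O(m+n^2)}$ operations, and the number and degrees of the atoms of $\Psi_i$ obey the same bound. Step 2 decides at most $n4^n$ sentences in three variables. By Proposition~\ref{prop:qe}(2), each takes $2^{O(m+n^2)}$ operations. Step 3 involves only integers up to $2^{n-2}$ and takes $2^{O(n)}$ operations.
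\end{proof}

\section{Concluding remarks and future research}
The bound of~\cite{BM23} follows from counting the conjugates of the central path. Primal-dual orthogonality gives more: the orders of the eigenvalues determine the ramification index, whose largest value for matrices of size $n\ge2$ is $2^{n-2}$.

We leave two questions open. First, our proof of Theorem~\ref{thm:sharp} uses $S=\mu X^{-1}$ throughout. Does the theorem extend to the weighted paths $XS+SX=2\mu W$ of~\cite{MST26}? Second, can the exponents $a_i$ be obtained from the data by a process like facial reduction, without quantifier elimination?

\end{document}
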